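\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ub}{\langle u\rangle}

\begin{document}

\title{Exact Inertial Heat Leak of the B\"uttiker-Landauer Motor and Refrigerator for Sharp and Rough Temperature Profiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Scaling arguments and simulations indicate that the heat carried across a temperature step by a Brownian particle of mass $M$ grows as $M^{-1/2}$ when $M\to0$. We prove this law from the Kramers equation, with a bounded remainder, for any potential, load, friction profile and temperature ratio. The coefficient is the overdamped pressure at the step times a universal function of the two temperatures. For a small step this function is $\kappa_0\Delta T/\sqrt T$, with $\kappa_0=\frac12\sum_{n\ge1}n^{n-3/2}e^{-n}/n!=0.3093\ldots$ We then determine the order of the entropy production for every bounded temperature profile. It stays bounded if and only if the temperature gradient is square integrable. With two baths, $1/2$ is the smallest possible exponent of divergence, and every exponent between $1/2$ and $1$ occurs. The constant $\kappa_0$ also fixes the kinetic heat flow of the refrigerator and the leading inertial terms of the Onsager coefficients.
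\end{abstract}

\maketitle

\section{Introduction}

Every heat engine loses some heat by conduction from its hot side to its cold side. In a large engine this loss can be reduced by insulation. In an engine made of a single Brownian particle it cannot, because the working substance is itself the conductor. The performance of such a machine is known only when this leak is known.

The B\"uttiker-Landauer (BL) motor~\cite{buttiker,landauer}, a particle in a periodic potential and a periodic temperature field, is the simplest example. Its overdamped description allows Carnot efficiency~\cite{matsuo}. Der\'enyi and Astumian~\cite{derenyi} pointed out that this description omits the kinetic energy carried over each temperature boundary. Hondou and Sekimoto~\cite{hondou} neglected the force near a boundary, assumed a solution joining two Maxwellians, and rescaled it. They obtained a heat flow $I^*/\sqrt M$, independent of the friction, with $I^*$ undetermined. Benjamin and Kawai~\cite{bk} confirmed the exponent by Langevin and molecular dynamics simulations and fitted the prefactors. They also estimated a kinetic heat flow of order $\sqrt M$ in the reciprocal process, the BL refrigerator. Further profiles were simulated in Ref.~\cite{benjamin}.

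Later analytical work has dealt mostly with smooth temperatures. For these, inertia leaves a finite extra entropy production, the entropic anomaly. It was found by Celani {\it et al.}~\cite{celani} and derived rigorously by Birrell~\cite{birrell}. Recently Taye~\cite{taye} obtained the finite-mass response to a weak sinusoidal temperature wave. The expression for the anomaly contains the square of the temperature gradient and has no meaning at a step. To our knowledge the law for a step has not been proved, its coefficient has not been calculated, and no result covers both smooth and discontinuous profiles.

In this paper we settle these points for the one-dimensional inertial Langevin equation. We prove the $M^{-1/2}$ law at any temperature ratio and calculate its coefficient exactly for a small step. We show that this law and the finiteness of the anomaly are two cases of one two-sided bound, which holds for every temperature profile. We also replace the fitted and estimated coefficients of Ref.~\cite{bk} by formulas.

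The next section introduces the model and two lemmas. Section~\ref{sec:heur} recalls the overdamped picture. Section~\ref{sec:res} derives the results, and the last section discusses their scope. The lemmas are proved in the appendices.

\section{The model and methods}

\subsection{The model}

A particle moves on a ring of length $L$ according to
\begin{equation}
M\ddot x=-\gamma(x)\dot x-V'(x)+\sqrt{2\gamma(x)T(x)}\,\xi(t),\qquad V'=U'-F .
\end{equation}
Here $\xi$ is standard white noise, $U$ is a periodic Lipschitz potential, $F$ is a constant force, and $k_B=1$. We assume only that $T$ and $\gamma$ are measurable and that
\[
0<T_{\min}\le T\le T_{\max},\qquad 0<\gamma_{\min}\le\gamma\le\gamma_{\max},\qquad |V'|\le V'_{\max}.
\]
All estimates hold for $M\le M_0$. The constants $M_0$, $C$, $c$, $\delta$ and those in $O(\cdot)$ depend only on $L$ and these five bounds. In statements about piecewise constant coefficients they may also depend on the positions of the steps. We write $\beta=1/T$, $\Delta=\sup T-\inf T$ and $D=\Delta+|F|$.

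The model of Ref.~\cite{bk} will be called the sawtooth model. It has $U'=2U_0/L$, $T=T_1$, $\gamma=\gamma_1$ in cell 1 ($0<x<L/2$), and $U'=-2U_0/L$, $T=T_2$, $\gamma=\gamma_2$ in cell 2.

\subsection{Stochastic energetics}

Put $\ep=\sqrt M$ and $u=\ep\dot x$. A steady state is a probability density $f(x,u)$, with finite velocity moments, that solves the Kramers equation
\begin{equation}
u\,\partial_xf-V'\partial_uf=\frac{\gamma}{\ep}\,\partial_uj,\qquad j=T\partial_uf+uf,
\label{kramers}
\end{equation}
in the sense of distributions. Our statements hold for every steady state.

Let $m_n(x)=\int u^nf\,du$. The density, particle current, pressure and kinetic energy flux are
\[
P=m_0,\qquad J=m_1/\ep,\qquad \Pi=m_2,\qquad q=m_3/2\ep .
\]
We also need $A_n=\int u^nj\,du$, that is,
\begin{equation}
A_1=\Pi-TP,\qquad A_2=2\ep(q-TJ),\qquad A_3=m_4-3T\Pi .
\label{An}
\end{equation}
The moments of Eq.~(\ref{kramers}) show that $J$ is constant and that
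\begin{align}
\Pi'+V'P&=-\gamma J,\label{mom}\\
q'+V'J&=-\gamma A_1/M,\label{en}\\
m_4'+3V'\Pi&=-3\gamma A_2/\ep .\label{four}
\end{align}

The right-hand side of Eq.~(\ref{en}) is the heat absorbed from the bath per unit length and time~\cite{sekimoto}. In the sawtooth model, its integral over cell 1 is $\dot Q_1$, and the kinetic part of that integral is $\dot Q_1^{\rm KE}=q(L/2)-q(0)$. The power delivered is $-FLJ$. The entropy production rate is
\begin{equation}
\sigma=\frac1M\oint\frac{\gamma A_1}{T}\,dx .
\label{sigma}
\end{equation}

\subsection{The layer equation}

We measure position by $y=\ep^{-1}\int_0^x\gamma T\,dx'$ and extend $f$ periodically to the line. Equation~(\ref{kramers}) becomes
\begin{equation}
\A_\beta f=\ep a\,\partial_uf,\qquad
\A_\beta w=u\,\partial_yw-\partial_u(\partial_uw+\beta uw),\qquad a=\frac{V'}{\gamma T}.
\label{layer}
\end{equation}
In this coordinate the second derivative has a constant coefficient. The temperature enters $\A_\beta$ only through a drift, so it need not be continuous.

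Let $G(u)=e^{-u^2/4T_{\max}}$ and $\ub=(1+u^2)^{1/2}$. We use the norms
\[
\|w\|=\sup_{y,u}\frac{|w|+|\partial_uw|/\ub}{G},\qquad
\|s\|_*=\sup_{y,u}\frac{|s|}{\ub^2G}.
\]
The $\|\cdot\|_*$ norms of $uw$, $\partial_uw$ and $\partial_u(uw)$ are at most $C\|w\|$. We call $\int u^2w\,du$ the pressure of $w$.

\medskip\noindent{\bf Lemma 1.} {\it Let $\beta(y)$ be measurable with values in $[1/T_{\max},1/T_{\min}]$.

(a) Steady states exist, and each satisfies $\|f\|+|J|\le C$.

(b) The equation $\A_\beta\varphi=0$ has exactly one solution $\varphi_\beta$ with finite norm and unit pressure. It obeys $\|\varphi_\beta\|\le C$.

(c) Suppose $\A_\beta w=s$, $\|w\|<\infty$, and the pressure of $w$ vanishes for all $y$. Then $\|\rho w\|\le C\|\rho s\|_*$, both for $\rho=1$ and for $\rho=e^{-\delta|y-y_0|}$ with any $y_0$.}
\medskip

The proof is in Appendix~\ref{app:A}. For constant $T$, $\varphi_\beta$ is the Maxwellian $g_T=(2\pi T^3)^{-1/2}e^{-u^2/2T}$. Since $\A_\beta(\varphi_\beta-\varphi_{\tilde\beta})=(\beta-\tilde\beta)\partial_u(u\varphi_{\tilde\beta})$, part (c) gives
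\begin{equation}
\|\rho(\varphi_\beta-\varphi_{\tilde\beta})\|\le C\sup_y\rho\,|\beta-\tilde\beta| .
\label{local}
\end{equation}
Thus the layer at a point depends exponentially weakly on distant temperatures.

The energy flux of the layer is $k_\beta(y)=\frac12\int u^3\varphi_\beta\,du$. For a single step, with temperature $T_-$ at $y<0$ and $T_+$ at $y>0$, we define
\begin{equation}
K(T_-,T_+)=k_\beta(0).
\end{equation}
This function involves neither the potential nor the friction nor the mass.

\medskip\noindent{\bf Lemma 2.} {\it For bounded $\theta(y)$, the map $t\mapsto\varphi_{\beta+t\theta}$ is real analytic near $t=0$. At constant $\beta=1/T$ its derivative $w_\theta$ is the zero-pressure solution of $\A_\beta w_\theta=\theta\,\partial_u(ug_T)$. Its energy flux is
\begin{equation}
\frac12\int u^3w_\theta(y,u)\,du=T^{3/2}\int\kappa\Big(\frac{y-y'}{T^{3/2}}\Big)\,d\theta(y'),\qquad
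\kappa(y)=\frac12\sum_{n=1}^\infty\frac{n^{n-3/2}e^{-n}}{n!}\,e^{-\sqrt n|y|}.
\label{kernel}
\end{equation}}

The proof is in Appendix~\ref{app:B}. If $\theta$ is not of bounded variation, the derivative in Eq.~(\ref{kernel}) is moved onto $\kappa$. We write
\begin{equation}
\kappa_0=\kappa(0)=0.3093\ldots
\end{equation}

\section{Heuristic discussion with the overdamped model}
\label{sec:heur}

This section defines the overdamped quantities and motivates the results. Its heuristic arguments are not used in the proofs.

The overdamped model assumes local equipartition, $P=\beta\Pi$. Equation~(\ref{mom}) then closes:
\begin{equation}
\Pi_0'+\beta V'\Pi_0+\gamma J_0=0,\qquad \oint\beta\Pi_0\,dx=1 .
\label{od}
\end{equation}
The solution is given in Appendix~\ref{app:C}. The pressure $\Pi_0$ is positive and continuous even where $T$ jumps.

Equipartition fails within a distance $\ell_{\rm th}=\sqrt{MT}/\gamma$ of a step. Particles cross the step at a rate of order $P\sqrt{T/M}$, and each carries an excess energy of order $\Delta T$. This suggests a leak of order $\Pi_0\Delta T/\sqrt{MT}$~\cite{derenyi,hondou}. The count cannot give the coefficient, because a particle often recrosses before it is thermalized. Our first objective is to justify the estimate and find the coefficient.

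The same count suggests that boundaries add their leaks when they are more than $\ell_{\rm th}$ apart. A profile with structure on all scales should then leak faster than $M^{-1/2}$. Our second objective is to find the rate for an arbitrary profile.

Finally, the Onsager coefficients are defined by sending the driving forces to zero at fixed $M$. An expansion in $M$ gives these coefficients only if its remainder vanishes with the driving. Our third objective is to obtain remainders of this kind.

\section{Results}
\label{sec:res}

We begin by showing that the steady state is the local pressure times the force-free layer, up to a small error. Choose $\bar T$ between $\inf T$ and $\sup T$, put $g=g_{\bar T}$, and define $w$ by
\begin{equation}
f=\Pi\,\varphi_\beta+\ep J\,ug+w .
\label{factor}
\end{equation}
Then $w$ has finite norm and zero pressure. Equation~(\ref{mom}) reads $\partial_y\Pi=-\ep\beta J-\ep aP$, so that
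\begin{equation}
\A_\beta w=\ep a\,[\partial_uf+uP\varphi_\beta]+\ep J\,[\beta u\varphi_\beta-\A_\beta(ug)] .
\label{weq}
\end{equation}

By Eq.~(\ref{local}), $\|\varphi_\beta-g\|\le C\Delta$. Also $\A_\beta(ug)=ug/\bar T-(\beta-1/\bar T)\partial_u(u^2g)$. The second bracket is therefore $O(\Delta)$ in $\|\cdot\|_*$. The first bracket vanishes when $f$, $P$, $\varphi_\beta$ are replaced by $\Pi g$, $\Pi/\bar T$, $g$. It is therefore $O(\Delta+\ep|J|+\|w\|)$. We apply Lemma 1(c) and absorb the term $C\ep\|w\|$. This gives
\begin{equation}
\|w\|\le C\ep(\Delta+\ep|J|).
\label{wbound}
\end{equation}
Taking the third moment of Eq.~(\ref{factor}), we obtain for every profile
\begin{equation}
q(x)=\frac{\Pi(x)\,k_\beta(y)}{\sqrt M}+\frac32\bar TJ+O(\Delta+\ep|J|).
\label{qgen}
\end{equation}

\subsection{Motor}

\noindent{\bf Theorem 1.} {\it Let $T$ be piecewise constant, with steps from $T_i^-$ to $T_i^+$ at finitely many points $x_i$. Then
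\begin{gather}
q(x_i)=\frac{\Pi_0(x_i)\,K(T_i^-,T_i^+)}{\sqrt M}+O(D),\label{main}\\
\sup|\Pi-\Pi_0|+|J-J_0|=O(\sqrt M\,D).\label{conv}
\end{gather}
The function $K$ is real analytic, antisymmetric and homogeneous of degree $1/2$. It is strictly positive for $T_->T_+$. As $T_+/T_-\to1$,
\begin{equation}
K(T_-,T_+)=2\kappa_0\big(\sqrt{T_-}-\sqrt{T_+}\big)\left[1+O\!\left(\Big(\frac{T_--T_+}{T_-+T_+}\Big)^2\right)\right].
\label{Kexp}
\end{equation}}

To prove this, let $d(y)$ be the distance in $y$ to the nearest step. We use Eq.~(\ref{local}) to compare $\beta$ with the constant profile that agrees with it at $y$. This yields
\begin{equation}
|k_\beta(y)|+\Big|\int\varphi_\beta\,du-\beta(y)\Big|\le C\Delta\,e^{-\delta d(y)} .
\label{decay}
\end{equation}
Let $r=P-\beta\Pi$ be the deviation from equipartition. Equations~(\ref{factor}), (\ref{wbound}) and (\ref{decay}) give $\oint|r|\,dx\le C\ep(\Delta+\ep|J|)$.

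The exact pressure obeys
\begin{equation}
\Pi'+\beta V'\Pi+\gamma J=-V'r,\qquad \oint\beta\Pi\,dx=1-\oint r\,dx .
\label{pert}
\end{equation}
Appendix~\ref{app:C} shows that $\sup|\Pi-\Pi_0|+|J-J_0|\le C\oint|r|\,dx$ and that $|J_0|\le CD$. Hence $|J|\le CD$, and Eq.~(\ref{conv}) follows.

Neighboring steps are at least $c/\ep$ apart in $y$. Comparing $\beta$ with a single step in Eq.~(\ref{local}), we find $k_\beta(y_i)=K(T_i^-,T_i^+)+O(\Delta e^{-c/\ep})$. Inserting this and Eq.~(\ref{conv}) into Eq.~(\ref{qgen}) proves Eq.~(\ref{main}).

We turn to the properties of $K$. By uniqueness, the reflection $(y,u)\to(-y,-u)$ gives antisymmetry. The scaling $(T,u,y)\to(\lambda T,\lambda^{1/2}u,\lambda^{3/2}y)$ gives homogeneity. Lemma 2, with $\theta$ a unit step, gives analyticity and $\partial K/\partial T_+=-\kappa_0/\sqrt T$ at $T_-=T_+=T$. Since $K(T+t,T-t)$ is odd in $t$, Eq.~(\ref{Kexp}) follows.

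For positivity, consider two baths with $T_1>T_2$. Integrating Eq.~(\ref{en}) over the hot region gives
\begin{equation}
\dot Q_1=\frac{K(T_1,T_2)}{\sqrt M}\sum_i\Pi_0(x_i)+O(D).
\label{Q1}
\end{equation}
By energy conservation,
\begin{equation}
\sigma=\dot Q_1\Big(\frac1{T_2}-\frac1{T_1}\Big)+\frac{FLJ}{T_2}.
\label{sQ}
\end{equation}
Theorem 2 below, whose proof does not use Theorem 1, shows that $\sigma$ diverges in this case. So $K(T_1,T_2)>0$, and the proof is complete.

The efficiency of a two-bath motor is therefore
\begin{equation}
\eta=\frac{-FLJ}{\dot Q_1}=\frac{-FLJ_0}{K(T_1,T_2)\sum_i\Pi_0(x_i)}\,\sqrt M+O(M),
\label{eta}
\end{equation}
at fixed $T_1>T_2$. Apart from the universal function $K$, the coefficient contains only overdamped quantities.

We can compare Eq.~(\ref{Q1}) with the simulations of Ref.~\cite{bk}. There $T_1=0.6$, $T_2=0.4$, $L=500$, $U_0=1$, $F=0$ and $\gamma=0.05\sqrt{2\pi T}$, with the mass of a gas particle as the unit of mass. Equation~(\ref{od}) gives $\Pi_0(0)+\Pi_0(L/2)=2.60\times10^{-3}$. The leading term of Eq.~(\ref{Kexp}) then gives $\dot Q_1^{\rm KE}\approx2.28\times10^{-4}M^{-1/2}$. The published fit is $2.15\times10^{-4}M^{-1/2}$. Exact agreement is not expected, since the fit was made at finite masses and we have dropped the correction in Eq.~(\ref{Kexp}).

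\subsection{Arbitrary temperature profiles}

Write $T(x)=\sum_p\hat T_pe^{ipx}$, where $p\in2\pi\mathbb Z/L$. Put $\ell=\sqrt{MT_{\max}}/\gamma_{\min}$ and
\begin{equation}
\E_M=\sum_p\frac{p^2|\hat T_p|^2}{1+\ell^2p^2}.
\end{equation}

\noindent{\bf Theorem 2.} {\it For all coefficients within the bounds of the model, including those that depend on $M$,
\begin{equation}
c\,(1+\E_M)\le1+\sigma\le C\,(1+\E_M).
\label{two}
\end{equation}}

The proof has four steps.

First, the pressure is bounded below. Equations~(\ref{factor}) and (\ref{wbound}) give $P\le C(\Pi+\ep)$. Equation~(\ref{mom}) then gives $|\Pi'+\gamma J|\le C(\Pi+\ep)$. We apply Gronwall's inequality around the ring, forward if $J\ge0$ and backward if $J<0$. It yields $\max(\Pi+\ep)\le C\min(\Pi+\ep)$. Since $\oint P\,dx=1$, we conclude that $\Pi\ge c$ for small $M$.

Second, $\sigma$ controls the moments $A_n$. Multiply Eq.~(\ref{kramers}) by $\ln(1+f/\lambda)$ and integrate. The left-hand side integrates to zero, so $\iint\gamma j\,\partial_uf/(f+\lambda)=0$. As $\lambda\downarrow0$ this becomes $\iint\gamma T(\partial_uf)^2/f=\oint\gamma P$. Expanding $j^2$ then gives the entropy identity
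\[
M\sigma=\iint\frac{\gamma j^2}{Tf}\,dx\,du .
\]
By the Cauchy-Schwarz inequality, $A_n^2\le m_{2n}\int(j^2/f)\,du$. Lemma 1(a) bounds $m_{2n}$. Hence
\begin{equation}
\oint A_n^2\,dx\le CM\sigma\qquad(n=1,2,3).
\label{Abound}
\end{equation}

Third, we prove the lower bound. Minimizing mode by mode shows that
\begin{equation}
L\,\E_M=\min_S\oint\Big[\frac{(T-S)^2}{\ell^2}+S'^2\Big]dx .
\label{var}
\end{equation}
Take the trial function $S=m_4/3\Pi$. By Eq.~(\ref{An}), $T-S=-A_3/3\Pi$. By Eqs.~(\ref{mom}) and (\ref{four}), $|S'|\le C(1+|A_2|/\ep)$. Equation~(\ref{Abound}) now gives $\E_M\le C(1+\sigma)$.

Fourth, we prove the upper bound. Let $S$ be the minimizer in Eq.~(\ref{var}). It is the convolution of $T$ with $e^{-|x|/\ell}/2\ell$, so it lies between $T_{\min}$ and $T_{\max}$. Using Eq.~(\ref{en}) and integrating by parts, we write Eq.~(\ref{sigma}) as
\[
\sigma=\frac1M\oint\gamma A_1\Big(\frac1T-\frac1S\Big)dx-\oint\frac{qS'}{S^2}\,dx-J\oint\frac{V'}S\,dx .
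\]
Here $q=TJ+A_2/2\ep$. Equation~(\ref{Abound}) and the Cauchy-Schwarz inequality give $\sigma\le C\big(\sqrt{\sigma\E_M}+\sqrt{\E_M}+1\big)$. Thus $\sigma\le C(1+\E_M)$, which completes the proof.

We now draw the consequences for a fixed profile. The symbol $\asymp$ means that the ratio stays between positive constants, which may depend on the profile.

(i) As $M\to0$, $\E_M$ increases to $\sum_pp^2|\hat T_p|^2$. The entropy production therefore stays bounded if and only if $T'$ is square integrable.

(ii) By dominated convergence, $M\E_M\to0$. Since $r=-A_1/T$, Eq.~(\ref{Abound}) gives $\oint r^2dx\to0$. By Eq.~(\ref{pert}), $\Pi\to\Pi_0$ and $J\to J_0$. The overdamped model thus gives the correct limiting velocity however rough the temperature is.

(iii) Let $T=T_0+\tau\sum_{n\ge1}2^{-ns}\cos(2^{n+1}\pi x/L)$, with $0<s<1$ and small $\tau\ne0$. Summing the series for $\E_M$ gives $\sigma\asymp M^{s-1}$. Continuous profiles therefore realize every exponent between $0$ and $1$.

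(iv) Let $T$ take two values, each on a set of positive length. Let $\omega(h)$ be the length of the set where $T(x+h)\ne T(x)$. Parseval's identity gives
\begin{equation}
\E_M=\frac{\Delta^2}{4L\ell^3}\int_{-\infty}^\infty\omega(h)\,e^{-|h|/\ell}\,dh .
\end{equation}
The function $\omega$ is continuous, subadditive and not identically zero, so $\omega(h)\ge{\rm const}\cdot|h|$ for small $h$. Hence $\sigma\ge{\rm const}\cdot M^{-1/2}$ for every arrangement of two baths.

(v) Let hot and cold cells alternate, with lengths proportional to $n^{-1/\nu}$, where $n=1,2,\ldots$ and $0<\nu<1$. The boundaries then form a set of box dimension $\nu$. Bounding each cell's contribution by twice the smaller of its length and $|h|$ gives $\omega(h)\le{\rm const}\cdot|h|^{1-\nu}$. Counting the cells longer than $|h|$ gives the reverse inequality. With Eq.~(\ref{sQ}) and (ii), we obtain
\begin{equation}
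\dot Q_1\asymp\sigma\asymp M^{-(1+\nu)/2},\qquad \eta\asymp M^{(1+\nu)/2}.
\end{equation}
The last relation holds whenever $-FJ_0>0$. The exponent $1/2$ seen in Ref.~\cite{bk} is thus the lower end of a continuous family.

\subsection{Refrigerator}

Now let $T$ be uniform and let $F$ be arbitrary. Then $\Delta=0$ and $\varphi_\beta=g=g_T$. Equation~(\ref{wbound}) gives $\|w\|\le C\ep^2|J|$, and Eq.~(\ref{weq}) reduces to
\[
\A_\beta w=\ep^2aJ\,\partial_u(ug_T)+O(\ep^3|J|)
\]
in the norm $\|\cdot\|_*$. By Lemma 1(c), $w$ equals the function $w_\theta$ of Lemma 2, with $\theta=\ep^2aJ$, up to $O(\ep^3|J|)$. A kink in the potential therefore acts on a current as a weak temperature step does.

Suppose $V'/\gamma$ is piecewise constant, and let $[\,\cdot\,]_i$ denote the jump at $x_i$. Equation~(\ref{kernel}) gives
\begin{equation}
q(x_i)=\frac32TJ+\kappa_0\sqrt{MT}\,\Big[\frac{V'}\gamma\Big]_iJ+O(M|J|).
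\end{equation}
In the sawtooth model with $\gamma_1=\gamma_2=\gamma$, the jump of $V'$ is $4U_0/L$ at $x=0$ and $-4U_0/L$ at $x=L/2$. With $\langle v\rangle=JL$, we find
\begin{equation}
\dot Q_1^{\rm KE}=-8\kappa_0\,\frac{U_0\langle v\rangle\sqrt{MT}}{\gamma L^2}+O(M|J|).
\label{fridge}
\end{equation}
The estimate in Ref.~\cite{bk} has this form with the coefficient $2$. The exact coefficient is $8\kappa_0=2.474\ldots$, at every value of the force.

Since $r=O(M|J|)$ here, Eq.~(\ref{pert}) also gives $J=J_0[1+O(M)]$. The velocity of the refrigerator has no correction of order $\sqrt M$.

\subsection{Onsager symmetry}

For the sawtooth model with $T_{1,2}=T\pm\Delta T/2$, and with $\gamma_{1,2}=\gamma+O(\Delta T)$, the Onsager coefficients are defined by
\[
\langle v\rangle=L_{11}\frac FT+L_{12}\frac{\Delta T}{T^2},\qquad
\dot Q_1^{\rm KE}+U_0J=L_{21}\frac FT+L_{22}\frac{\Delta T}{T^2}.
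\]
Their overdamped values~\cite{bk} are $L^0_{11}=U_0^2/[4\gamma T\sinh^2(U_0/2T)]$ and $L^0_{12}=L^0_{21}=U_0L^0_{11}/L$.

Our remainders are proportional to the driving forces, so we may pass to linear response at fixed $M$. The refrigerator gives $L_{11}$ and $L_{21}$. Equation~(\ref{Q1}) gives $L_{22}$, because $\Pi_0(0)+\Pi_0(L/2)=(U_0/L)\coth(U_0/2T)$ in equilibrium.

For $L_{12}$ we need the next term of the motor velocity. Put $\tilde\Pi=\Pi+MV'q/\gamma T$. Inside each cell, Eqs.~(\ref{mom}) and (\ref{en}) give exactly
\[
\tilde\Pi'+\beta V'\tilde\Pi+\gamma J=MV'^2(\beta q-J)/\gamma T .
\]
By Eqs.~(\ref{qgen}) and (\ref{decay}), the right-hand side is $O(MD)$ in $L^1$. By Eq.~(\ref{main}), $\tilde\Pi$ jumps at each step by
\begin{equation}
[\tilde\Pi]_i=\sqrt M\,\Pi_0(x_i)\,K(T_i^-,T_i^+)\Big[\frac{V'}{\gamma T}\Big]_i+O(MD).
\label{jump}
\end{equation}
This is the first inertial correction to the continuity of $TP$.

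Set $F=0$, multiply by $e^\Phi$ with $\Phi(x)=\int_0^x\beta V'$, and integrate over a period. To first order in $\Delta T$ we have $\Phi(L)=-U_0\Delta T/T^2$. To zeroth order, $\Pi_0e^\Phi$ is constant. Hence
\[
J\oint\gamma e^\Phi dx=\Pi_0(0)\,\frac{U_0\Delta T}{T^2}\Big(1-8\kappa_0\frac{\ell_{\rm th}}L\Big)+O(M|\Delta T|+\Delta T^2).
\]
Collecting the four coefficients, we obtain
\begin{align}
L_{11}&=L^0_{11}+O(M),\\
L_{12},\ L_{21}&=L^0_{12}\Big(1-8\kappa_0\frac{\ell_{\rm th}}L\Big)+O(M),\\
L_{22}&=\frac{\kappa_0T^{3/2}U_0}{L\sqrt M}\coth\frac{U_0}{2T}+O(1).
\end{align}
The two off-diagonal coefficients were derived separately, so their agreement checks the calculation. The ratio that measures the distance from reversible operation is
\begin{equation}
\frac{L_{11}L_{22}}{L_{12}L_{21}}=2\kappa_0\,\frac{\gamma L}{\sqrt{MU_0}}\Big(\frac T{U_0}\Big)^{5/2}\sinh\frac{U_0}T+O(1).
\end{equation}
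For the parameters of Ref.~\cite{bk} at $T=0.5$, the leading term is $17.6\,M^{-1/2}$. The published fit of $L_{11}L_{22}$, normalized by its overdamped value, is $18.4\,M^{-1/2}$.

\section{Discussion}

We have shown that the steady state of the BL system factorizes at small mass. One factor is the pressure, which the overdamped model predicts correctly. The other is a force-free layer, which depends on the temperature profile alone. The heat leak at a step is the product of the two. One number, $\kappa_0$, controls the leak at a small step, the kinetic heat flow of the refrigerator, and the inertial terms of the Onsager coefficients.

The kernel $\kappa$ also connects steps with smooth profiles. Equation~(\ref{kernel}) is a nonlocal Fourier law with range $\ell_{\rm th}$. A sharp step samples its peak $\kappa_0$. A slowly varying profile samples its area, which is $1/2$ by Eq.~(\ref{khat}). This gives the conductivity $\Pi/2\gamma$ that underlies the one-dimensional anomaly of Ref.~\cite{celani}.

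Some limitations remain. At a finite temperature ratio, $K$ is determined by a uniquely solvable layer problem, but we have not found it in closed form. Theorem 2 fixes the order of the entropy production and not its prefactor. Finally, the results concern the one-dimensional Langevin equation. They do not include transverse kinetic energy or the failure of the Langevin description when the particle is as light as the molecules of the bath.

\appendix

\section{Estimates for the Layer Equation}
\label{app:A}

We prove Lemma 1. The tools are standard: regularity from Kolmogorov's kernel~\cite{kolmogorov,pascucci}, a barrier, and a compactness argument based on a Liouville property, in the manner of Ref.~\cite{simon}.

Let $|\ep a|\le1$, where $a=0$ is allowed. Put
\[
b=\beta u+\ep a,\qquad \B=\A_\beta-\ep a\,\partial_u,\qquad \Lc=u\,\partial_y+\partial_u^2-b\,\partial_u .
\]
Then $\iint\psi\,\B w=-\iint w\,\Lc\psi$ for test functions $\psi$. The function $z=u+\int_0^y\beta$ satisfies $\Lc z=-\ep a$.

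\medskip\noindent{\it Step 1: local regularity.} Let $w$ be locally integrable and $\B w=s$, with $s$ locally bounded. Consider a unit box in a fixed range of velocities. We claim that the $C^{1/4}$ norms of $w$ and $\partial_uw$ on this box are at most $C(\|w\|_{L^1}+\|s\|_{L^\infty})$. The norms on the right are taken on the doubled box.

For a smooth cutoff $\chi$,
\[
(1+u\,\partial_y-\partial_u^2)(\chi w)=s_0+\partial_us_1,\qquad |s_0|+|s_1|\le C(|w|+|s|).
\]
Hence $\chi w=\int_0^\infty e^{-t}E_t(s_0+\partial_us_1)\,dt$, where $E_t=e^{t(\partial_u^2-u\partial_y)}$.

The kernel of $E_t$ is a sheared Gaussian of widths $t^{3/2}$ in $y$ and $t^{1/2}$ in $u$. For $t\le1$, the operators $E_t$, $E_t\partial_u$ and $\partial_uE_t$ therefore map $L^p$ to $L^{p'}$, $p'\ge p$, with norm at most $Ct^{-1/2-2(1/p-1/p')}$. They map $L^\infty$ to $C^{1/4}$ with norm at most $Ct^{-7/8}$. For $t\ge1$ these norms grow at most polynomially.

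Finitely many steps with $1/p-1/p'\le1/5$, on nested boxes, bound $w$ in $L^\infty$ and then in $C^{1/4}$. The usual energy estimate, applied after mollifying in $y$, bounds $\partial_uw$ in $L^2$. We may now write $\partial_u(bw)=b\,\partial_uw+\beta w$ and put all terms into $s_0$. Repeating the iteration with $\partial_uE_t$ bounds $\partial_uw$ in $C^{1/4}$.

This regularity justifies the chain rule used in the entropy identity. It also gives Kato's inequality $\B w_+\le1_{\{w>0\}}\B w$ for the positive part $w_+$.

\medskip\noindent{\it Step 2: large velocities.} Let $\B w=s$ and $\sup_y\int_y^{y+1}\!\int\ub^3|w|<\infty$. We claim that, for a constant $R$,
\begin{equation}
\|w\|\le C\Big(\sup_{|u|\le R}|w|+\|s\|_*\Big).
\label{tail}
\end{equation}
With $\alpha=1/2T_{\max}$ we have $\beta\ge2\alpha$. For $|u|\ge R$ and $R$ large,
\[
\B G=\big[\alpha(\beta-\alpha)u^2+\ep a\alpha u+\alpha-\beta\big]G\ge c\ub^2G .
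\]
Let $\Lambda$ be a large constant multiple of the bracket in Eq.~(\ref{tail}). Then $h=(\pm w-\Lambda G)_+$ vanishes for $|u|\le R$ and satisfies $\B h\le0$.

Test this inequality with $\psi=|u|/\cosh(\zeta z)$, where $\zeta>0$ and $\zeta^2+\zeta\le\alpha$. The moment assumption makes $\ub h/\cosh(\zeta z)$ integrable, so cutoffs in $u$ and $z$ can be removed. We obtain $\iint h\,\Lc\psi\ge0$. On the other hand, for $|u|\ge R$ and $R$ large,
\[
\Lc\psi\le\frac{(\zeta^2+\zeta-\beta)|u|+2\zeta+1}{\cosh(\zeta z)}<0 .
\]
Hence $h=0$, that is, $|w|\le\Lambda G$.

It remains to bound the derivative. For $|u|\le R$ we use Step 1. For $|u|>R$ we rescale a box of side $1/|u|$ to unit size. The equation becomes uniformly parabolic, with $\pm y$ as time, a smooth leading coefficient and bounded lower-order coefficients. The weight $G$ varies by a bounded factor on the box. The interior gradient estimate~\cite{lieberman} gives $|\partial_uw|\le C\Lambda\ub G$. This proves Eq.~(\ref{tail}).

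\medskip\noindent{\it Step 3: the pressure controls a nonnegative solution.} Let $w\ge0$ be as in Step 2, with $s=0$ and pressure at most $\Pi_*$. Take a smooth, compactly supported $\vartheta(u)$ equal to $u^2$ for $|u|\le1$, and a cutoff $\chi(y)\ge0$. Then
\[
\Lc(\chi\vartheta)\ge\chi-Cu^2\,1_{{\rm supp}\,\chi}.
\]
Since $\iint w\,\Lc(\chi\vartheta)=0$, we get $\iint\chi w\le C\Pi_*$. Steps 1 and 2 now give $\|w\|\le C\Pi_*$.

For a steady state, integrating Eq.~(\ref{mom}) gives $|J|\le C$ and then $\oint|\Pi'|\,dx\le C$. Integrating Eq.~(\ref{en}) gives $\oint\gamma\Pi=\oint\gamma TP+MFLJ\le C$. So $\sup\Pi\le C$, and $\|f\|\le C$ follows.

For smooth periodic coefficients, a steady state exists by the Krylov-Bogoliubov argument with the Lyapunov functions $u^{2n}$. For measurable coefficients we approximate and pass to the limit with the bounds just obtained. This proves (a).

Similarly, approximate $\beta(y)$ almost everywhere by smooth periodic functions of growing period, and take $a=0$. The moment equations are $\partial_ym_1=0$ and $\partial_ym_2=-\beta m_1$. They show that each periodic steady state has constant pressure, which we normalize to one. The bound $\|w\|\le C$ does not depend on the period. A subsequence therefore converges to a solution $\varphi_\beta$, which gives existence in (b).

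\medskip\noindent{\it Step 4: Liouville property.} Let $\A_\beta w=0$ and $\|w\|<\infty$. We show that $w$ has one sign.

By Kato's inequality, $\A_\beta|w|=-\mu$ for a nonnegative measure $\mu$. Test with $\chi(z/N)$, where $\chi\ge0$ is smooth, compactly supported and equal to one near zero. Here $\Lc z=0$. For each $u$, the support in $y$ has length $O(N)$. Hence
\[
\iint\chi(z/N)\,d\mu=N^{-2}\iint|w|\,\chi''(z/N)=O(1/N).
\]
So $\mu=0$, and the positive and negative parts $w_\pm$ are themselves solutions.

The moments of $w_+$ obey $\partial_ym_1=0$ and $\partial_ym_2=-\beta m_1$. Since $m_2$ is bounded, $m_1=0$ and $m_2$ is constant. Suppose $w_+\not\equiv0$. Then for every $y$, the function $w_+(y,\cdot)$ is positive at some $u>0$ and at some $u<0$. The equation is parabolic in each of these half-planes. The strong maximum principle~\cite{lieberman} gives $w_+>0$ for all $u\ne0$, so $w_-=0$.

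In particular, a solution with zero pressure vanishes. This gives uniqueness in (b).

\medskip\noindent{\it Step 5: stability.} Suppose (c) fails for $\rho=1$. Then there are $\beta_n$ and $w_n$ with zero pressure, $\|w_n\|=1$ and $\|\A_{\beta_n}w_n\|_*\to0$.

By Eq.~(\ref{tail}), after a translation in $y$, we have $|w_n(0,u_n)|\ge c$ for some $|u_n|\le R$. By Step 1, a subsequence of $(w_n,\partial_uw_n)$ converges locally uniformly. Along a further subsequence, $\beta_n$ converges weakly$^*$ to some $\beta$ in the same range. The limit $w$ is nonzero, has zero pressure and finite norm, and solves $\A_\beta w=0$. This contradicts Step 4.

For $\rho=e^{-\delta|y-y_0|}$, apply the case just proved to $\A_\beta(\rho w)=\rho s+u\rho'w$. The last term has $\|\cdot\|_*$ norm at most $\delta\|\rho w\|$, and it is absorbed when $\delta$ is small.

\section{Linear Response of the Layer}
\label{app:B}

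We prove Lemma 2, enlarging the temperature interval slightly if necessary. Put $w^{(0)}_t=\varphi_{\beta+t\theta}$, so that $\A_\beta w^{(0)}_t=t\theta\,\partial_u(uw^{(0)}_t)$. By Eq.~(\ref{local}), $w^{(0)}_t$ converges as $t\to0$.

Define $w^{(n+1)}_t=(w^{(n)}_t-w^{(n)}_0)/t$, where $w^{(n)}_0$ is the limit as $t\to0$. By induction, $w^{(n+1)}_t$ has zero pressure and
\[
\A_\beta w^{(n+1)}_t=\theta\,\partial_u(uw^{(n)}_t).
\]
Lemma 1(c) shows that each limit exists and that $\|w^{(n)}_t\|\le C(C\sup|\theta|)^n$. The Taylor remainder $t^nw^{(n)}_t$ tends to zero for small $t$. This proves analyticity and identifies $w_\theta=w^{(1)}_0$.

By scaling we may set $T=1$. Take first $\theta=e^{i\lambda y}$ with $\lambda>0$, treating real and imaginary parts separately. Translation invariance and uniqueness give $w_\theta=e^{i\lambda y}W(u)$, where
\begin{equation}
i\lambda uW-W''-(uW)'=-g_1'' .
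\label{Weq}
\end{equation}
The transform $\hat W(s)=\int e^{isu}W\,du$ is smooth and satisfies
\[
(\lambda+s)\hat W'+s^2\hat W=s^2e^{-s^2/2}.
\]
The integrating factor $\mu(s)=e^{s^2/2-\lambda s}(1+s/\lambda)^{\lambda^2}$ vanishes at $s=-\lambda$, and $(\mu\hat W)'=\mu'e^{-s^2/2}$. Integrate from $-\lambda$ to $0$, integrate by parts, and put $s=-\lambda t$. The result is
\begin{equation}
\hat W(0)=1-\lambda^2\hat\kappa(\lambda),\qquad
\hat\kappa(\lambda)=\int_0^1t\,\big[(1-t)e^t\big]^{\lambda^2}dt .
\label{khat}
\end{equation}

Let $k=\frac12\int u^3W\,du$. Multiplying Eq.~(\ref{Weq}) by $u^2/2$ and integrating gives $i\lambda k=\hat W(0)-1$. Hence $k=i\lambda\hat\kappa(\lambda)$.

To invert the transform, put $(1-t)e^t=e^{-\tau}$ and $X=1-t$. Then $t\,dt=X\,d\tau$ and $Xe^{-X}=e^{-1-\tau}$. Lagrange inversion gives $X=\sum_{n\ge1}n^{n-1}e^{-n(1+\tau)}/n!$. Therefore
\[
\hat\kappa(\lambda)=\sum_{n=1}^\infty\frac{n^{n-1}e^{-n}}{n!}\,\frac1{n+\lambda^2}.
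\]
This is the Fourier transform of the kernel in Eq.~(\ref{kernel}). The decay rates $\sqrt n$ are those known from the isothermal Kramers boundary layer~\cite{marshall}.

Equation~(\ref{kernel}) thus holds for $\lambda>0$, and by conjugation for $\lambda<0$. For constant $\theta$ both sides vanish. So it holds for all trigonometric polynomials.

Any bounded $\theta$ is a bounded, almost everywhere limit of trigonometric polynomials of growing period. The right-hand side of Eq.~(\ref{kernel}) converges along such a sequence because $\kappa'$ is integrable. The left-hand side converges by the compactness of Step 1 and the uniqueness in Lemma 1(c). This completes the proof.

\section{The Overdamped Solution and Its Stability}
\label{app:C}

Let $\Phi(x)=\int_0^x\beta V'\,dx'$. The periodic solutions of the differential equation in Eq.~(\ref{od}) are
\[
\Pi_0(x)=N e^{-\Phi(x)}\int_x^{x+L}\gamma e^{\Phi}dx',\qquad J_0=N\big(1-e^{\Phi(L)}\big).
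\]
The normalization fixes $N$, and $c\le N\le C$. Since $\Phi(L)=\oint(\beta-1/\bar T)U'\,dx-F\oint\beta\,dx$, we have $|J_0|\le CD$.

A particular periodic solution of the differential equation in Eq.~(\ref{pert}) is
\[
J_1=-\frac{\int_0^LV'r\,e^\Phi dx}{\int_0^L\gamma e^\Phi dx},\qquad
\Pi_1(x)=-e^{-\Phi(x)}\int_0^x(V'r+\gamma J_1)\,e^\Phi dx' .
\]
Both are $O(\oint|r|\,dx)$. Thus $(\Pi,J)=(\Pi_1,J_1)+\lambda(\Pi_0,J_0)$ for some constant $\lambda$. The normalization in Eq.~(\ref{pert}) gives $\lambda=1-\oint(r+\beta\Pi_1)\,dx$. Hence $\sup|\Pi-\Pi_0|+|J-J_0|\le C\oint|r|\,dx$.

\end{document}
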